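\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\z}{\mathbf{Z}}
\newcommand{\ft}{\mathbf{F}_2}
\newcommand{\st}{\operatorname{st}}
\newcommand{\qf}[1]{\langle #1 \rangle}
\newcommand{\pf}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\Db}{\overline{D}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}

\title[Forms modulo 2 and the signature conjecture]{Forms modulo 2 and Marshall's signature conjecture in stability index four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,G)$ be a space of orderings, with Witt ring $W$ and fundamental ideal $I$. Marshall's signature conjecture, or Lam's Open Problem~B, predicts that a form whose signatures are divisible by $2^n$ lies in $I^n$. For fields this follows from the Milnor conjecture. For abstract spaces it was known in stability index at most $3$. We prove it in stability index $4$, and more generally for a given $n$ whenever the stability index is at most $n+1$. In the same range we answer Marshall's question on the representation of functions by forms modulo $2^n$.

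The proofs rest on a local-global principle for isotropy modulo $2W$. It also shows that $u(F(\sqrt{-1}))=2^s$ for every real Pythagorean field $F$ of stability index $s$.
\end{abstract}

\maketitle

\section{Introduction}

Over a real field, the signatures of a form in the $n$-th power of the fundamental ideal are divisible by $2^n$. Marshall conjectured that the converse holds up to torsion, and this became Open Problem~B in Lam's lectures~\cite{lam}. Dickmann and Miraglia (\cite{dm1}, \cite{dm2}) deduced it from the solution of the Milnor conjecture (\cite{voe}, \cite{ovv}).

The statement only involves the signs of elements at orderings, so it makes sense in any \emph{space of orderings} $(X,G)$ in the sense of~\cite{book}. The Witt ring $W$ of such a space is a subring of the ring $C(X,\z)$ of continuous functions, and it has a fundamental ideal $I$. The axioms provide no field and no Galois cohomology, so the proof for fields is not available. In~\cite{open}, Questions 3 and 2, Marshall asks whether the following two properties hold in every space of orderings.

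\begin{itemize}
\item[$(S_n)$] One has $I^n = W\cap C(X,2^n\z)$.
\item[$(R_n)$] If $f\in C(X,\z)$ satisfies $\sum_{v\in V} f(v)\equiv 0 \bmod |V|$ for all fans $V$ with $|V|\le 2^n$, then $f\in W+C(X,2^n\z)$.
\end{itemize}

Both are known for $n\le 2$, and for $n\ge \st(X)$, where $\st(X)$ is the stability index. Together these cases cover all spaces with $\st(X)\le 3$. For $(S_n)$ this bound goes back to~\cite{witt}, and it is the one recorded by G{\l}adki and Marshall in the introduction of~\cite{gm}. We are not aware of any improvement, so the first undecided case is that of $n=3$ and $\st(X)=4$. Our main result settles it.

\begin{thm}\label{thm-main}
Let $(X,G)$ be a space of orderings. If $\st(X)\le n+1$, then $(S_n)$ and $(R_n)$ hold. In particular, if $\st(X)\le 4$, they hold for all $n$.
\end{thm}

\begin{rmk}
We do not prove the whole conjecture. The range $3\le n\le \st(X)-2$ is left open, starting with $n=3$ in stability index $5$.
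\end{rmk}

Here is the idea. Put $s=n+1$. If $x\in W$ has values in $2^n\z$, then $2x$ is already known to lie in $I^s$, and the problem is to divide by $2$. This is easy for a single Pfister form. So $(S_n)$ follows from the next statement, which is Theorem~\ref{thm-symbol} in the text.

\begin{thm}\label{thm-intro-symbol}
If $s\ge 1$ and $\st(X)\le s$, then every element of $I^s$ is congruent modulo $2I^{s-1}$ to an $s$-fold Pfister form.
\end{thm}

We are thus led to study $W/2W$. When $X$ is the space of orderings of a Pythagorean field $F$, this is the Witt ring of $F(\sqrt{-1})$. We show that isotropy modulo $2W$ can always be tested on the finite subspaces of $X$. The source of this principle is Marshall's Extended Isotropy Theorem~\cite{systems}. It has a consequence for fields, which we have not found in the literature. Recall that the $u$-invariant of a non-real field is the supremum of the dimensions of its anisotropic quadratic forms.

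\begin{thm}\label{thm-u}
Let $F$ be a real Pythagorean field of stability index $s\le\infty$. Then $u(F(\sqrt{-1}))=2^s$.
\end{thm}

Our plan for Theorem~\ref{thm-intro-symbol} is the linkage method of Elman and Lam~\cite{el}: one adds two Pfister forms by finding common slots, one at a time. Over a field, each slot comes from the fact that two forms with isotropic difference have a common value. We have no such fact for $W/2W$. We replace it by a second local-global principle, in which one form is read exactly and the other modulo $2$. To check its local hypothesis, we first change the sign of a single entry.

Section~\ref{sec-forms} contains the two local-global principles. Section~\ref{sec-symbols} is devoted to Theorem~\ref{thm-intro-symbol}, and Section~\ref{sec-app} to Theorems~\ref{thm-main} and~\ref{thm-u}. The Milnor conjecture is not used anywhere.

\section{Forms modulo 2}\label{sec-forms}

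We begin by listing what we need from Marshall's theory. We then express isotropy modulo $2$ in terms of ordinary value sets, to which that theory applies.

\subsection{Spaces of orderings}

Our reference is~\cite{book}. In a space of orderings $(X,G)$, the set $X$ is a Boolean space, and $G$ is a group of continuous functions $X\to\{\pm1\}$ which contains $-1$ and separates points. A \emph{form} is a list $\varphi=\qf{a_1,\ldots,a_d}$ of elements of $G$, possibly empty. Its class in $W$ is the function $a_1+\cdots+a_d$, which we also write $\varphi$. In particular, elements of $W$ have constant parity. The even ones make up the ideal $I$.

Two forms are \emph{isometric}, written $\varphi\cong\psi$, when they have the same dimension and the same class. Cancellation is then obvious. We write $\varphi\perp\psi$ for concatenation, $m\times\varphi$ for the sum of $m$ copies of $\varphi$, and $\varphi\psi$ for the tensor product. The notation $\psi\subset\varphi$ means that $\varphi\cong\psi\perp\eta$ for some $\eta$. We put
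\[ D(\varphi)=\{a\in G : \qf{a}\subset\varphi\} \, . \]
A form is \emph{isotropic} when it has the class of a form of smaller dimension. It then contains $\qf{a,-a}$ for all $a$, so that $D(\varphi)=G$. The following rules hold for non-empty forms (\cite{book}, Chapter 2).

\begin{itemize}
\item[(F1)] One has $c\in D\qf{a,b}$ if and only if $c$ agrees at each point with $a$ or with $b$. The set $D(\varphi\perp\psi)$ is the union of the sets $D\qf{a,b}$ for $a\in D(\varphi)$ and $b\in D(\psi)$.
\item[(F2)] For $m\ge1$ one has $D(m\times\varphi)=D(\varphi)$, and $m\times\varphi$ is anisotropic if $\varphi$ is.
\item[(F3)] The form $\varphi\perp-\psi$ is isotropic if and only if $D(\varphi)\cap D(\psi)\neq\emptyset$.
\end{itemize}
Note that by (F1), the relation $c\in D\qf{a,b}$ implies $b\in D\qf{c,-a}$.

An \emph{$n$-fold Pfister form} is a product $\pi=\pf{a_1,\ldots,a_n}=\qf{1,a_1}\cdots\qf{1,a_n}$; for $n=0$ this is $\qf{1}$. Its entries are the $2^n$ monomials in the \emph{slots} $a_i$, and we write $\pi=\qf{1}\perp\pi'$. As a function, $\pi$ is $2^n$ on the set
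\[ U(\pi)=\{v\in X : a_1(v)=\cdots=a_n(v)=1\} \]
and $0$ elsewhere. Every element of $D(\pi)$ equals $1$ on $U(\pi)$. The $n$-fold Pfister forms generate $I^n$ additively for $n\ge 1$.

A \emph{subspace} is a non-empty intersection of sets $U(\pi)$. With the restrictions of the elements of $G$, it is again a space of orderings. A finite \emph{fan} is a subspace $V$ which is an affine space over $\ft$, in such a way that $G|_V$ consists of all the affine maps to $\{\pm1\}$. Affine subspaces of fans are fans, and so are all subsets of $X$ with one or two points. The \emph{stability index} $\st(X)$ is the supremum of $\log_2|V|$ over the finite fans.

There are two constructions to recall. The \emph{direct sum} of two spaces is their disjoint union, with the product of the two groups. The \emph{extension} $Z[t]$ of a space $(Z,H)$ is $Z\times\{\pm1\}$ with the group $H\cup tH$, where $t$ is the second coordinate. If $V$ is a fan in $Z$, then $V\times\{\pm1\}$ is a fan in $Z[t]$. Thus $\st(Z)\le\st(Z[t])-1$.

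We shall quote four theorems.

\begin{itemize}
\item[(T1)] \emph{Structure} (\cite{book}, Theorem 4.2.2). A finite space with more than one point is a direct sum of two smaller spaces, or an extension $Z[t]$ with $|Z|\ge2$.
\item[(T2)] \emph{Stability} (\cite{book}, Theorem 3.4.2). If $s\ge1$ and $\st(X)\le s$, then each set $U(\pi)$ equals $U(\pi_0)$ for an $s$-fold Pfister form $\pi_0$. Consequently $I^s=C(X,2^s\z)$.
\item[(T3)] \emph{Representation} (\cite{witt}; \cite{book}, Theorem 3.2.2). A function $f\in C(X,\z)$ lies in $W$ if and only if $\sum_{v\in V}f(v)\equiv0\bmod|V|$ for all finite fans $V$. A continuous function $X\to\{\pm1\}$ lies in $G$ if and only if its product over each four-element fan is $1$.
\item[(T4)] \emph{Extended Isotropy} (\cite{systems}; see also \cite{book}, Chapter 4). Let $\varphi_1,\ldots,\varphi_m$ be forms. If $\bigcap_i D(\varphi_i|_Y)\ne\emptyset$ for every finite subspace $Y$, then $\bigcap_i D(\varphi_i)\neq\emptyset$.
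\end{itemize}

\subsection{Isotropy modulo 2}

For $x\in W$, let $\ell(x)$ be the least dimension of a form congruent to $x$ modulo $2W$. It has the parity of $x$. We say that a form $\varphi$ is \emph{isotropic modulo $2$} when $\ell(\varphi)<\dim\varphi$. Our first aim is the following.

\begin{thm}\label{thm-lg}
For any $x\in W$, the number $\ell(x)$ is the maximum of $\ell(x|_Y)$ over the finite subspaces $Y$.
\end{thm}

Two lemmas will reduce this to (T4).

\begin{lem}\label{lem-iso}
A form $\qf{a,b}$ is isotropic modulo $2$ if and only if $b=\pm a$. A form $\varphi$ of dimension at least $3$ is isotropic modulo $2$ if and only if $\qf{a,a}\subset\varphi$ for some $a\in G$.
\end{lem}

\begin{proof}
The conditions are clearly sufficient. If $a+b\in2W$, then $(a+b)/2$ has constant parity, so $ab$ is constant.

Now let $\varphi$ have dimension at least $3$ and be isotropic modulo $2$. If $\varphi$ is isotropic, it contains some $\qf{1,-1,a}\cong\qf{a,-a,a}$. So assume that it is anisotropic. Write $\varphi=\psi+2\chi$ in $W$, with forms $\psi$ and $\chi$ such that $\dim\psi<\dim\varphi$, and with $\dim\psi+2\dim\chi$ as small as possible. Then $\psi$ and $\chi$ are anisotropic, and $\chi$ is not empty.

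Suppose that $\psi\perp2\times\chi$ is isotropic. By (F2) and (F3), the form $\psi$ is not empty, and there is $c$ with $\chi\cong\qf{c}\perp\chi_1$ and $\psi\cong\qf{-c}\perp\psi_1$. Then $\varphi=(\qf{c}\perp\psi_1)+2\chi_1$, against minimality. So $\psi\perp2\times\chi$ is anisotropic, hence isometric to $\varphi$, and any entry $a$ of $\chi$ will do.
\end{proof}

\begin{lem}\label{lem-double}
Let $\varphi=\qf{a_1,\ldots,a_d}$ with $d\ge2$, and let $\varphi_i$ be obtained by omitting $a_i$. Then
\[ \qf{a,a}\subset\varphi \quad\Longleftrightarrow\quad a\in D(\varphi_1)\cap\cdots\cap D(\varphi_d) \, . \]
\end{lem}

\begin{proof}
If $\varphi\cong\qf{a,a}\perp\eta$, then $\varphi_i-2a=\eta-a_i$ in $W$. So $\varphi_i\perp\qf{-a,-a}$, of dimension $d+1$, has the class of a form of dimension $d-1$. By (F3), the set $D(\varphi_i)$ meets $D\qf{a,a}=\{a\}$.

Conversely, let $\varphi_i\cong\qf{a}\perp\psi_i$ for each $i$, and write $\varphi\cong\qf{a}\perp\psi$. From $\sum\varphi_i=(d-1)\varphi$ we get
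\[ (d-1)\psi-a=\psi_1+\cdots+\psi_d \, . \]
The left hand side is the class of a form of dimension $(d-1)^2+1$, and the right hand side that of a form of dimension $(d-1)^2-1$. So the first form is isotropic. By (F3) and (F2) we have $a\in D((d-1)\times\psi)=D(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lg}]
Clearly $\ell(x|_Y)\le\ell(x)$. Let $\varphi$ be a form of dimension $d=\ell(x)$ congruent to $x$, and suppose that it is isotropic modulo $2$ on each finite subspace. By parity $d\ge2$. If $\varphi=\qf{a,b}$, then $ab$ is constant on each pair of points, so $b=\pm a$. If $d\ge3$, the two Lemmas show that the sets $D(\varphi_i|_Y)$ have a common element for each finite $Y$; by (T4) and Lemma~\ref{lem-double}, the form $\varphi$ contains some $\qf{a,a}$. In both cases $\ell(x)<d$, a contradiction.
\end{proof}

\begin{coro}\label{coro-u}
Let $s\ge1$ and $\st(X)\le s$. Then every form of dimension greater than $2^s$ contains some $\qf{a,a}$.
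\end{coro}

\begin{proof}
By Lemma~\ref{lem-double} and (T4) we may take $X$ finite. We use (T1) and induction on $|X|$. If $X$ is a point, two of the three or more entries are equal. In a direct sum, choose $a$ on each summand. If $X=Z[t]$, then $1\le\st(Z)\le s-1$. Our form is $\varphi_0\perp t\varphi_1$ with $\varphi_0$ and $\varphi_1$ over $Z$, and one of these has dimension greater than $2^{s-1}$.
\end{proof}

\begin{ex}\label{ex-fan}
The bound is sharp. Let $V$ be a fan with $2^s$ points, and let the entries of $\varphi$ represent the $2^s$ classes of $G|_V$ modulo $\pm1$. They are mutually orthogonal functions on $V$, so they form a $\z$-basis of the Witt ring of $V$. Hence $\ell(\varphi)=2^s$.
\end{ex}

\subsection{Values modulo 2}

For a non-empty form $\psi$, we put
\[ \Db(\psi)=\{c\in G : \psi\perp\qf{c} \text{ is isotropic modulo } 2\} \, . \]
This set depends only on the dimension of $\psi$ and on its class in $W/2W$. It contains $D(\psi)$, and it contains $\Db(\psi_0)$ whenever $\psi_0\subset\psi$. Our second principle involves both kinds of values.

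\begin{prop}\label{prop-mixed}
Let $\varphi$ be non-empty and let $\dim\psi\ge2$. The following are equivalent:

\textup{(a)} $D(\varphi)\cap\Db(\psi)\neq\emptyset$;

\textup{(b)} there is $b\in D(\psi)$ such that $\qf{b,b}\subset\varphi\perp\psi$.

\noindent If these conditions hold on every finite subspace, they hold on $X$.
\end{prop}

\begin{proof}
Let $c\in D(\varphi)\cap\Db(\psi)$. By Lemma~\ref{lem-iso} there is $b$ with $\qf{b,b}\subset\qf{c}\perp\psi\subset\varphi\perp\psi$, and $b\in D(\psi)$ by Lemma~\ref{lem-double}. Conversely, assume (b) and write $\psi\cong\qf{b}\perp\eta$. Then $b\in D(\varphi\perp\eta)$, so by (F1) we have $b\in D(\qf{c}\perp\eta)$ for some $c\in D(\varphi)$. Thus $\qf{b,b}\subset\qf{c}\perp\psi$, which gives (a).

By Lemma~\ref{lem-double}, condition (b) says that finitely many value sets have a common element. So (T4) applies.
\end{proof}

\section{Symbols in the top degree}\label{sec-symbols}

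In this section we prove Theorem~\ref{thm-intro-symbol}. We restate it in a graded ring, and show that values modulo $2$ can be used as slots there. Common slots are then produced until only two are missing, and a direct computation ends the argument.

\subsection{The graded ring}

Let $A_*$ be the graded $\ft$-algebra with $A_0=W/I$ and
\[ A_n=I^n/(I^{n+1}+2I^{n-1}) \quad\text{for } n\ge 1 \, . \]
Multiplication by an element of $G$ acts trivially on it. The class $[\pi]\in A_n$ of an $n$-fold Pfister form is called a \emph{symbol}, and we write $(a)=[\pf{a}]$. In $W$ we have $\pf{-1}=0$ and $\pf{a}+\pf{b}-\pf{ab}=2-\pf{-a,-b}$. Therefore
\[ (ab)=(a)+(b) \quad\text{and}\quad (-a)=(a) \, . \]

\begin{thm}\label{thm-symbol}
Let $s\ge1$ and $\st(X)\le s$. Then $A_s=I^s/2I^{s-1}$, and every element of $A_s$ is a symbol.
\end{thm}

The first assertion is immediate, since $I^{s+1}=2I^s$ by (T2). For the second we need some preparation. The next Lemma is due to Elman and Lam~\cite{el} for fields, and it is well known in our setting; we repeat the short argument.

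\begin{lem}\label{lem-slot}
Let $\tau$ and $\sigma$ be Pfister forms, with $\sigma$ being $k$-fold, $k\ge1$. If $c\in D(\tau\sigma')$, then $\tau\sigma\cong\tau\pf{c}\sigma_1$ for some $(k-1)$-fold Pfister form $\sigma_1$.
\end{lem}

\begin{proof}
If $\sigma=\pf{y}$, then $cy\in D(\tau)$, so $c=y$ on $U(\tau)$ and we are done. Otherwise write $\sigma=\sigma_0\pf{y}$, so that $\tau\sigma'=\tau\sigma_0'\perp y\tau\sigma_0$. By (F1) we have $c\in D\qf{c_1,c_2}$ with $c_1\in D(\tau\sigma_0')$ and $c_2\in D(y\tau\sigma_0)$. The case $k=1$ and induction give
\[ \tau\sigma\cong\tau\sigma_0\pf{c_2}\cong\tau\pf{c_1,c_2}\sigma_2 \]
for a Pfister form $\sigma_2$. Finally $\pf{c_1,c_2}\cong\pf{c,c_1c_2}$.
\end{proof}

Here is its counterpart modulo $2$.

\begin{lem}\label{lem-slot2}
With $\tau$ and $\sigma$ as above, let $c\in\Db(\tau\sigma')$. Then $[\tau\sigma]=[\tau\pf{c}\sigma_1]$ for some $(k-1)$-fold Pfister form $\sigma_1$.
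\end{lem}

\begin{proof}
If $\tau\sigma'$ has dimension $1$, then $\sigma=\pf{\pm c}$ by Lemma~\ref{lem-iso}. Otherwise, Lemmas~\ref{lem-iso} and~\ref{lem-double} provide $b$ such that $\tau\sigma'\cong\qf{b}\perp\eta$ and $b\in D(\eta\perp\qf{c})$. By (F1) there is $b_1\in D(\eta)$ with $b\in D\qf{b_1,c}$, and so
\[ c\in D\qf{b,-b_1} \, . \]
Lemma~\ref{lem-slot} gives $\tau\sigma\cong\tau\pf{b}\sigma_0$. After cancelling, we find
\[ \eta\cong b\tau'\perp\tau\pf{b}\sigma_0' \, . \]
Thus $b_1\in D\qf{bw,e}$ with $w\in D(\tau')$ and $e\in D(\tau\pf{b}\sigma_0')$. Using Lemma~\ref{lem-slot} twice more, write $\tau\cong\pf{w}\tau_0$ and $\tau\sigma\cong\tau\pf{b,e}\sigma_2$, and put
\[ \tilde\tau=\pf{-w}\tau_0 \, , \qquad \tilde\sigma=\pf{b,-e}\sigma_2 \, . \]
(If $\tau'$ is empty, omit $bw$ and put $\tilde\tau=\tau$. If $\sigma_0'$ is empty, omit $e$ and put $\tilde\sigma=\pf{b}$.)

Only signs of slots have been changed, so $[\tilde\tau]=[\tau]$ and $[\tilde\tau\tilde\sigma]=[\tau\sigma]$. Moreover $b$, $-bw$ and $-e$ occur in different places among the entries of $\tilde\tau\tilde\sigma'$. Hence
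\[ c\in D\qf{b,-b_1}\subset D\qf{b,-bw,-e}\subset D(\tilde\tau\tilde\sigma') \, . \]
By Lemma~\ref{lem-slot} we have $\tilde\tau\tilde\sigma\cong\tilde\tau\pf{c}\sigma_1$, and it remains to take classes.
\end{proof}

\subsection{A common slot}

The following Lemma is the main step.

\begin{lem}\label{lem-key}
Let $\tau$, $\rho$ and $\sigma$ be Pfister forms with $j$, $k$ and $l$ slots respectively. Assume that
\[ k\ge3 \, , \qquad 1\le l\le k \, , \qquad \st(X)\le j+l \, . \]
Let $\varphi$ be obtained from $\tau\rho'$ by changing the sign of one entry, and let $\psi=\tau\sigma'$. Then $D(\varphi)\cap\Db(\psi)\ne\emptyset$.
\end{lem}

\begin{ex}
The change of sign is needed. Let $X$ be a fan with $8$ points, with $G$ generated by $-1,a_1,a_2,a_3$. Take $\tau=\qf{1}$, $\rho=\pf{1,1,1}$ and $\sigma=\pf{a_1,a_2,a_3}$. Then $D(\rho')=\{1\}$, while $1\notin\Db(\sigma')$ by Example~\ref{ex-fan}. Changing one sign makes $\rho'$ isotropic, and does not alter its class in $W/2W$.
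\end{ex}

\begin{proof}[Proof of Lemma~\ref{lem-key}]
Suppose first that $\st(X)\le j+k-2$. Let $x$ be the entry whose sign is changed. It is a monomial involving some slot $y$ of $\rho$. Write $\rho=\pf{y}\rho_0$ and $\pi=\tau\rho_0$. The monomials involving $y$ are the entries of $x\pi$, so
\[ x(\qf{-1}\perp\pi')\subset\varphi \, . \]
Now $\pi$ has $j+k-1$ slots, and $j+k-2\ge1$. By (T2) we have $\pi\cong2\times\pi_0$ for a Pfister form $\pi_0$, whence $1\in D(\pi')$. So $\varphi$ is isotropic, $D(\varphi)=G$, and the result holds.

In all the remaining cases we have $j+k-1\le\st(X)\le j+l$. In particular $l\ge2$, and $X$ is not a point. By Proposition~\ref{prop-mixed} it is enough to treat finite spaces. We use (T1) and induction on $|X|$, for all $j$, $k$, $l$ at once. In a direct sum, condition (b) of that Proposition holds as soon as it holds on both summands. So let $X=Z[t]$, with $G=H\cup tH$, and note that $\st(Z)\le j+l-1$.

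Call the elements of $tH$ \emph{ramified}, and call a Pfister form ramified if one of its slots is. We may arrange that each of $\tau$, $\rho$, $\sigma$ has at most one ramified slot, because multiplying one slot of a Pfister form by another only permutes the non-trivial monomials.

\emph{Case 1: $\tau$ is ramified.} Write $\tau=\pf{u}\tau_0$ with $u$ ramified and $\tau_0$ over $Z$. Multiplying a slot of $\rho$ or $\sigma$ by $u$ permutes the entries of $\tau\rho'$ or $\tau\sigma'$. So we may assume that $\rho$ and $\sigma$ are forms over $Z$. Then
\[ \tau\rho'=\tau_0\rho'\perp u\tau_0\rho' \quad\text{and}\quad \psi=\tau_0\sigma'\perp u\tau_0\sigma' \, . \]
The changed entry lies in the block $u^i\tau_0\rho'$, with $i=0$ or $1$. Apply the induction hypothesis to $\tau_0,\rho,\sigma$ on $Z$, and multiply the resulting element by $u^i$.

For the other cases, observe that by Corollary~\ref{coro-u}, every form $\eta$ over $Z$ satisfies
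\[ \dim\eta\ge2^{j+l-1} \quad\Longrightarrow\quad H\subset\Db(\eta) \, . \tag{*} \]

\emph{Case 2: neither $\tau$ nor $\sigma$ is ramified.} Then (*) applies to $\psi$, whose dimension is $2^j(2^l-1)$. Since $k\ge2$, the form $\varphi$ has an entry in $H$, and this entry lies in $\Db(\psi)$.

\emph{Case 3: $\sigma$ is ramified and $\tau$ is not.} Write $\sigma=\pf{u}\sigma_0$ with $u$ ramified and $\sigma_0$ over $Z$, so that
\[ \psi=\tau\sigma_0'\perp u\tau\sigma_0 \, . \]
By (*) applied to $\tau\sigma_0$, every ramified element lies in $\Db(\psi)$. If $\rho$ is ramified, then $\varphi$ has a ramified entry and we are done. If it is not, the induction hypothesis applies to $\tau,\rho,\sigma_0$ on $Z$, since $l-1\ge1$. It yields an element of $D(\varphi)\cap\Db(\tau\sigma_0')$.
\end{proof}

\subsection{The last two slots}

Lemma~\ref{lem-key} requires $k\ge3$. For $k=2$ we shall compute the sum without looking for a common slot.

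\begin{lem}\label{lem-two}
Let $\tau$ be a $j$-fold Pfister form, let $\rho$ and $\sigma$ be $2$-fold Pfister forms, and assume that $\st(X)\le j+2$. Then $[\tau\rho]+[\tau\sigma]$ is a symbol.
\end{lem}

\begin{proof}
We may assume that $U=U(\tau)$ is not empty, for otherwise both terms vanish. On the subspace $U$, a form $\tau\chi$ becomes $2^j\times\chi$. So by (F2), if $a\in D(\tau\chi)$, there is a form $\chi_1$ over $X$ with $\chi\cong\qf{a}\perp\chi_1$ on $U$. It follows that $\tau\chi\cong a\tau\perp\tau\chi_1$ on $X$.

Put $\alpha=\rho'\perp-\sigma'$. The form $\tau\alpha$ has dimension $6\cdot2^j>2^{j+2}$, so it contains some $\qf{a,a}$ by Corollary~\ref{coro-u}. By the above we have $\alpha\cong\qf{a}\perp\alpha_1$ on $U$, and $\tau\alpha\cong a\tau\perp\tau\alpha_1$. Cancelling one copy of $a$ leaves
\[ a\in D(a\tau'\perp\tau\alpha_1) \, . \]

We claim that there is $e\in D(\tau\alpha_1)$ with $[\tau](ae)=0$. If $j=0$, take $e=a$. Otherwise $a\in D\qf{aw,e}$ with $w\in D(\tau')$ and $e\in D(\tau\alpha_1)$. Thus $ae=1$ wherever $w=-1$. This says that $\pf{-w,-ae}=0$ in $W$, so $(w)(ae)=0$. By Lemma~\ref{lem-slot} the class $[\tau]$ is a multiple of $(w)$, and the claim follows.

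Applying the first paragraph to $e$, we obtain
\[ \alpha\cong\qf{a,e,f_1,f_2,f_3,f_4} \quad\text{on } U \, . \]
The product of the entries is an invariant of isometry, and for $\alpha$ it is $-1$. So we may take $f_4=-aef_1f_2f_3$. Expanding, one checks that
\[ a+e+f_1+f_2+f_3+f_4=a\pf{ae,af_1}+f_2\pf{f_2f_3,f_2f_4} \]
in $W$. Multiply by $\tau$. The left hand side becomes $\tau\alpha=\tau\rho-\tau\sigma$, and the first term on the right has class zero in $A_{j+2}$ by the claim. Hence $[\tau\rho]+[\tau\sigma]=[\tau\pf{f_2f_3,f_2f_4}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-symbol}]
We show by induction on $k$, for $1\le k\le s$, that $[\tau\rho]+[\tau\sigma]$ is a symbol whenever $\tau$ has $s-k$ slots while $\rho$ and $\sigma$ have $k$ slots. For $k=1$ this follows from $(a)+(b)=(ab)$, and for $k=2$ it is Lemma~\ref{lem-two}.

Let $k\ge3$. Lemma~\ref{lem-key}, with $l=k$, provides $c\in D(\varphi)\cap\Db(\tau\sigma')$. The forms $\varphi$ and $\tau\rho'$ have the same dimension and the same class in $W/2W$, so $c\in\Db(\tau\rho')$ as well. By Lemma~\ref{lem-slot2},
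\[ [\tau\rho]=[\tau\pf{c}\rho_1] \quad\text{and}\quad [\tau\sigma]=[\tau\pf{c}\sigma_1] \, , \]
and the induction hypothesis applies with $\tau\pf{c}$ in place of $\tau$.

The case $k=s$ says that the symbols in $A_s$ are closed under addition. They also generate $A_s$, so the Theorem is proved.
\end{proof}

\section{Applications to signatures}\label{sec-app}

In the first two subsections we assume that $\st(X)\le n+1$, and we put $s=n+1$. Both $(S_0)$ and $(R_0)$ are trivial, so we take $n\ge1$.

\subsection{The signature conjecture}

Let $x\in W$ have values in $2^n\z$. Then $2x\in I^s$ by (T2). Theorem~\ref{thm-symbol} allows us to write
\[ 2x=\pi+2y \, , \]
where $\pi$ is an $s$-fold Pfister form and $y\in I^n$. Thus $\pi\in2W$, and by Lemma~\ref{lem-iso} there is $a$ with $\qf{a,a}\subset\pi$. As $a=1$ on $U(\pi)$, we have $a\pi\cong\pi$. So $\qf{1,1}\subset\pi$, that is, $1\in D(\pi')$. Lemma~\ref{lem-slot} now gives $\pi\cong\pf{1}\pi_1=2\times\pi_1$, with $\pi_1$ an $n$-fold Pfister form. Since $W$ is a ring of integer-valued functions, we conclude that
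\[ x=\pi_1+y\in I^n \, . \]
The reverse inclusion is obvious, so $(S_n)$ holds.

\subsection{Representation modulo $2^n$}

We start with finite spaces. Here the result is a routine consequence of (T1), for which we claim no novelty.

\begin{lem}\label{lem-finite}
A finite space $Y$ satisfies $(R_m)$ for all $m\ge0$.
\end{lem}

\begin{proof}
We argue by induction on $|Y|$; the cases $m=0$ and $|Y|=1$ are trivial. Let $f$ satisfy the hypothesis of $(R_m)$. Because pairs of points are fans, $f$ has constant parity. So in a direct sum, forms representing $f$ modulo $2^m$ on the two summands can be padded to the same dimension, and then glued.

If $Y=Z[t]$, write $f=f_0+(1+t)f_1$ with $f_0,f_1\in C(Z,\z)$. The function $f_0$ is the restriction of $f$ to the subspace $t=-1$, so it satisfies the hypothesis of $(R_m)$. Let $V$ be a fan in $Z$ with $|V|\le2^{m-1}$. The sum of $f$ over $V\times\{\pm1\}$ is $2\sum_Vf_0+2\sum_Vf_1$, and it is divisible by $2|V|$. Hence $f_1$ satisfies the hypothesis of $(R_{m-1})$. Now apply induction to $f_0$ and $f_1$.
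\end{proof}

The passage to $X$ is provided by the next result. We write $W(Y)$ for the Witt ring of a subspace $Y$.

\begin{prop}\label{prop-pfister}
Let $x\in W$. Suppose that on each finite subspace $Y$, the element $x$ is congruent modulo $2W(Y)$ to an $s$-fold Pfister form. Then $x$ is congruent modulo $2W$ to an $s$-fold Pfister form.
\end{prop}

\begin{proof}
For $0\le j\le s$, we construct a $j$-fold Pfister form $\tau$ over $X$ with the following property: on each finite subspace $Y$ there is an $(s-j)$-fold Pfister form $\sigma_Y$ such that
\[ x\equiv\tau\sigma_Y \mod 2W(Y) \, . \]
For $j=0$ this is the hypothesis. Suppose that $\tau$ has been found for some $j<s$. Then $x-\tau\equiv\tau\sigma_Y'$ on each $Y$, so $\ell(x-\tau)\le2^s-2^j$ by Theorem~\ref{thm-lg}. Adding copies of $\qf{1,-1}$ if needed, we get a form $\psi$ over $X$ of dimension exactly $2^s-2^j$ and congruent to $x-\tau$.

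Let $c$ be an entry of $\psi$. On each $Y$ we have $c\in\Db(\psi)=\Db(\tau\sigma_Y')$. By Lemma~\ref{lem-slot2} and the first assertion of Theorem~\ref{thm-symbol}, both applied to $Y$, the form $\tau\sigma_Y$ is congruent modulo $2W(Y)$ to $\tau\pf{c}\sigma_1$ for some Pfister form $\sigma_1$ with $s-j-1$ slots. So $\tau\pf{c}$ has the required property.

When $j=s$, Theorem~\ref{thm-lg} gives $\ell(x-\tau)=0$.
\end{proof}

Now let $f$ satisfy the hypothesis of $(R_n)$. No fan has more than $2^{n+1}$ points, and a fan of that size is the disjoint union of two fans with $2^n$ points. So $2f\in W$ by (T3). On a finite subspace $Y$, Lemma~\ref{lem-finite} shows that
\[ 2f\in2W(Y)+C(Y,2^s\z) \, . \]
By (T2) and Theorem~\ref{thm-symbol}, the element $2f$ therefore satisfies the hypothesis of Proposition~\ref{prop-pfister}. Thus $2f=\pi+2y$, with $\pi$ an $s$-fold Pfister form and $y\in W$. The function $f-y=\pi/2$ only takes the values $0$ and $2^n$, which proves $(R_n)$.

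\subsection{Stability index four}

If $\st(X)\le4$, we have just obtained $(S_n)$ and $(R_n)$ for $n\ge3$. Let us recall why they hold for $n\le2$ in any space. For $n=1$ both are statements about parity. For $(S_2)$, an element of $I$ is congruent modulo $I^2$ to some $\pf{a}$, and if its values are divisible by $4$ then $a=-1$. For $(R_2)$, subtract a constant to make $f$ even. Then $g=(-1)^{f/2}$ has product $1$ over each four-element fan, so $g\in G$ by (T3), and $f\equiv1-g\bmod4$. This completes the proof of Theorem~\ref{thm-main}.

The two properties combine into a geometric statement.

\begin{coro}
Let $\st(X)\le4$ and $n\ge1$. A clopen set $S\subset X$ is a symmetric difference of finitely many sets $U(\pi)$, with each $\pi$ an $n$-fold Pfister form, if and only if $|S\cap V|$ is even for every fan $V$ with $2^{n+1}$ points.
\end{coro}

\begin{proof}
Such a set $U(\pi)$ meets $V$ in the empty set or in an affine subspace of positive dimension, so the condition is necessary. Conversely, it allows us to apply $(R_{n+1})$ to $2^n1_S$, which is then congruent modulo $2^{n+1}$ to some $x\in W$. By $(S_n)$ we have $x\in I^n$. Write $x$ as an integral combination of $n$-fold Pfister forms, divide by $2^n$, and reduce modulo $2$.
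\end{proof}

\subsection{Pythagorean fields}

We finish with the proof of Theorem~\ref{thm-u}. Let $X$ be the space of orderings of $F$, so that $G=F^\times/(F^\times)^2$. By Pfister's local-global principle, isometry of diagonal forms over $F$ agrees with isometry over $(X,G)$.

Put $i=\sqrt{-1}$ and $K=F(i)$. If $z=x+iy\in K$ with $y\neq0$, choose $r\in F$ with $r^2=x^2+y^2$. Then $(z+r)^2=2(x+r)z$. So each square class of $K$ meets $F$, and each form over $K$ comes from $F$.

A form over $F$ becomes isotropic over $K$ exactly when it contains some $\qf{a,a}$ or $\qf{a,-a}$ (\cite{lambook}, Chapter VII, \S3). By Lemma~\ref{lem-iso}, this means that it is isotropic modulo $2$. Example~\ref{ex-fan} now gives $u(K)\ge2^s$, also when $s$ is infinite. For $1\le s<\infty$, Corollary~\ref{coro-u} gives $u(K)\le2^s$. Finally, if $s=0$ then $G=\{\pm1\}$, so every binary form is isotropic modulo $2$ and $u(K)=1$.

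\end{document}
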